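\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks]{hyperref}

\newcommand \C {\mathbb C}
\newcommand \Q {\mathbb Q}
\newcommand \Ql {\mathbb Q_{\ell}}
\newcommand \R {\mathbb R}
\newcommand \Z {\mathbb Z}
\newcommand \cO {\mathcal O}
\newcommand \cF {\mathcal F}
\newcommand \cK {\mathcal K}
\newcommand \cX {\mathcal X}
\newcommand \kbar {{\bar{k}}}
\newcommand \et {\textrm{\'et}}

\DeclareMathOperator \alb {alb}
\DeclareMathOperator \Aut {Aut}
\DeclareMathOperator \Char {char}
\DeclareMathOperator \Ext {Ext}
\DeclareMathOperator \Fix {Fix}
\DeclareMathOperator \NS {NS}
\DeclareMathOperator \Pic {Pic}
\DeclareMathOperator \Sym {Sym}
\DeclareMathOperator \tr {tr}

\newtheorem {thm} {Theorem}[section]
\newtheorem {cor} [thm] {Corollary}
\newtheorem {lemma} [thm] {Lemma}
\newtheorem {prop} [thm] {Proposition}

\theoremstyle{definition}
\newtheorem {setting} [thm] {Setting}
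\newtheorem {cons} [thm] {Construction}
\newtheorem {example}[thm] {Example}
\newtheorem {rmk}[thm] {Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Middle cohomology of fourfolds of Kummer type]{A parity argument \\ for the middle cohomology \\ of symplectic fourfolds of Kummer type}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $K_A(v)$ be a four-dimensional Albanese fiber of a moduli space of sheaves on an abelian surface. We give a short proof of the theorem of Frei and Honigs that expresses the Galois representation $H^4(K_A(v))$ in terms of $H^2(K_A(v))$ and a permutation representation on $81$ points. The proof determines, directly on $K_A(v)$, the parities of the intersection numbers of the surfaces fixed by $81$ involutions. It requires no description of these surfaces and no computation of their classes on a generalized Kummer variety.

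The $81$ points naturally form a torsor under the group that appears in the original statement. We determine exactly when the torsor can be replaced by the group, and give a fiber for which it cannot.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be an abelian surface over a field $k$, and let $M_A(v)$ be a smooth, projective moduli space of sheaves on $A$ whose Mukai vector $v=(r,l,s)$ has square $6$. Outside characteristic $3$, the fiber $K_A(v)$ of its Albanese morphism over a rational point $a$ is a symplectic fourfold. The basic example is the generalized Kummer fourfold $K_2(A)$, and over $\C$ the others are deformations of it \cite{Yos}. Products of classes of degree two account for only $28$ of the $108$ dimensions of the middle cohomology.

Hassett and Tschinkel \cite{HT} obtained the remaining $80$ dimensions over $\C$ from the K3 surfaces fixed by $81$ symplectic involutions. Frei and Honigs \cite{FH} wrote these involutions down on every $K_A(v)$ and used them to find the Galois action on $H^4$. Their answer involves the kernel $G=G_A(v)$ of the isogeny
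\[
\phi\colon A\times\hat A\to A\times \hat A,\qquad (x,y)\mapsto(\phi_m(y)-sx,\ \phi_l(x)+ry),
\]
where $(s,m,r)$ is the Fourier--Mukai transform of $v$. The involutions themselves are indexed by the $G$-torsor $T:=\phi^{-1}(a-\iota^*a)$, where $\iota=-1_A$. We give a new proof of their theorem, in the following form. For a finite Galois set $S$, let $\Ql[S]_0\subset\Ql[S]$ consist of the vectors whose coefficients sum to zero.

\begin{thm}[Theorem~\ref{thm:charzero}, Proposition~\ref{prop:charp}, Corollary~\ref{cor:group}]\label{thm:main}
Let $X=K_A(v)$ be a fourfold over $k$ as in Setting~\ref{setting}. Then $G\leqslant (A\times\hat A)[3]$ has order $81$, and the following hold.
\begin{enumerate}[{\rm (a)}]
\item As Galois representations,
\[
H^4_\et(X_\kbar,\Ql(2))\cong \Sym^2H^2_\et(X_\kbar,\Ql(1))\oplus \Ql[T]_0 .
\]
\item Put $V:=\Ql[G]_0$, so that $\dim V=80$ and $\Ql[G]=V\oplus\Ql\cdot[(0,0)]$. A Galois equivariant isomorphism
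\begin{equation}\label{eq:FH}
H^4_\et(X_\kbar,\Ql(2))\cong \Sym^2H^2_\et(X_\kbar,\Ql(1))\oplus V
\end{equation}
exists if and only if each element of the Galois group fixes a point of $T$. In particular it exists if $T(k)\neq\emptyset$, for instance if $a$ is a pair of symmetric line bundles.
\end{enumerate}
\end{thm}

The isomorphism \eqref{eq:FH} is \cite[Thm.~1.1]{FH}. It is stated there with no condition on $T$, but the proof selects a rational point of $T$ by lifting a rational point through $\phi$ \cite[Lem.~3.9, Constr.~3.10]{FH}. Such a lift need not exist, and \eqref{eq:FH} can then fail (Example~\ref{ex:fail}). Theorem~\ref{thm:main} thus gives the original statement in every case in which it is true, and the correct representation in the others. The application to derived equivalences in \cite{FH} concerns symmetric fibers and is unaffected.

\medskip

The main point is to show that the fixed surfaces span enough of $H^4$. The proof in \cite{FH}, the only earlier one known to us, transports this question to $K_2(A)$. It relies on the classification of the automorphisms acting trivially on $H^2$ \cite{BNWS}, on their invariance under global deformation \cite[Thm.~2.1]{HT}, and on the description of their fixed loci \cite{Tari,KM}. It then invokes \cite[Prop.~4.3]{HT}, which is proved by intersection theory on the Hilbert scheme of three points. We replace all of these results by the following one.

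\begin{thm}[Theorem~\ref{thm:parity}]\label{thm:introparity}
Let $k=\C$, and let $Z_\tau$ be the two-dimensional part of the fixed locus of the involution indexed by $\tau\in T$. Then $Z_\tau\cdot Z_{\tau'}$ is even if $\tau=\tau'$ and odd otherwise.
\end{thm}

The first number is even because $b_4=108$ is. The second is odd because the product of two distinct involutions has $27$ fixed points, and an involution of a set of odd size fixes an odd number of elements. The $80$ differences $Z_\tau-Z_{\tau_0}$ therefore have odd Gram determinant, and a dimension count finishes the proof in characteristic zero. Positive characteristic follows by specialization. We use a lift over $\kbar$ only, as in \cite{FL}, where \cite{FH} use one with residue field $k$; this costs one more step in characteristic $2$.

The use of the fixed surfaces is due to Hassett and Tschinkel, and the idea of following the Galois action on them through $\phi$ is due to Frei and Honigs. Over $\C$ the group $G$ also occurs in work of Markman \cite[\S10.1]{Mar}. Counting fixed points of symplectic automorphisms by the holomorphic Lefschetz formula is standard for K3 surfaces, and was done for involutions of fourfolds by Camere \cite{Cam}. On $K_2(A)$ the $27$ points can be listed explicitly \cite[\S3]{Ogu}, and a general theory of such fixed loci in moduli spaces is developed in \cite{BO}.

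\subsubsection*{Outline}
Section~\ref{sec:background} fixes the setting and states the background results. In Section~\ref{sec:involutions} we construct the involutions and prove Theorem~\ref{thm:introparity}. In Section~\ref{sec:cohomology} we deduce Theorem~\ref{thm:main}.

\subsubsection*{Notation}
The Galois group is $\Gamma:=\Aut(\kbar/k)$, and $\ell\neq\Char k$ is a prime. Finite \'etale $k$-schemes are identified with their $\Gamma$-sets of $\kbar$-points. On $A$ and on $\hat A$, we write $\iota$ for inversion, $t_x$ for translation by $x$, and $P_y$ for the line bundle given by a point $y$ of the dual surface. If $L$ has N\'eron--Severi class $l$, then $\phi_l(x)=t_x^*L\otimes L^{-1}$. The Fourier--Mukai transform defined by the Poincar\'e bundle is $\Phi\colon D^b(A)\to D^b(\hat A)$.

\section{Moduli spaces and fixed-point formulas}\label{sec:background}

Our hypotheses are those of \cite[Setting~2.4]{FH} for fourfolds, where primitivity of $v$ is automatic.

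\begin{setting}\label{setting}
Let $A$ be an abelian surface over a field $k$ with $\Char k\neq3$. Let $v=(r,l,s)\in\Z\oplus\NS(A)\oplus\Z$ satisfy $v^2=l^2-2rs=6$. Assume that $r>0$, or else that $r=0$, $l$ is effective and $s\neq0$. Let $H$ be a polarization for which all semistable sheaves on $A_\kbar$ with Mukai vector $v$ are stable, and let $M_A(v)$ be their moduli space. Write $\Phi(v)=(s,m,r)$ and define
\[
\alb\colon M_A(v)\to Q:=\Pic^m_{\hat A}\times\Pic^l_A,\qquad E\mapsto(\det\Phi(E),\det E).
\]
Fix $a\in Q(k)$ and put $X=K_A(v):=\alb^{-1}(a)$.
\end{setting}

Here $Q$ is a torsor under $A\times\hat A$. The space $M_A(v)$ is smooth and projective, with tangent space $\Ext^1(E,E)$ at $E$, and the trace $\Ext^2(E,E)\to H^2(\cO_A)$ is an isomorphism \cite{Muk84,Lan}. We use the following basic facts about $X$.

\begin{prop}\label{prop:basic}
Suppose $k=\C$.
\begin{enumerate}[{\rm (a)}]
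\item {\rm \cite[Thms.~0.1, 0.2]{Yos}} The variety $X$ is an irreducible symplectic fourfold deformation equivalent to $K_2(A)$. The Mukai homomorphism $\theta_v\colon v^\perp\to H^2(M_A(v),\Z)$, where $v^\perp\subset H^{\rm even}(A,\Z)$, followed by restriction to $X$, is an isomorphism onto $H^2(X,\Z)$.
\item {\rm \cite{GS}, \cite[Prop.~24.1]{GHJ}} We have $b_2(X)=7$ and $b_4(X)=108$, and the cup product $\Sym^2H^2(X,\Q)\to H^4(X,\Q)$ is injective.
\end{enumerate}
\end{prop}

Our tools are the holomorphic Lefschetz formula and the signature theorem for involutions, in the following special cases.

\begin{thm}\label{thm:formulas}
Let $f$ be an automorphism of finite order of a smooth, projective complex variety $Y$.
\begin{enumerate}[{\rm (a)}]
\item {\rm \cite{AB}} If $\Fix(f)$ is finite, then
\[
\sum_i(-1)^i\tr\bigl(f^*\mid H^i(Y,\cO_Y)\bigr)=\sum_{y\in\Fix(f)}\frac1{\det(1-df_y)}.
\]
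\item {\rm \cite{BFQ}} If $\Fix(f)$ is empty and $\cK\in D^b(Y)$, then the endomorphism of $H^*(Y,\cK)$ induced by any morphism $f^*\cK\to\cK$ has alternating trace zero.
\item {\rm \cite[Prop.~6.15]{AS}} If $\dim Y=4$, $f$ is an involution, and $\Fix(f)$ consists of isolated points and a possibly disconnected surface $Z$, then $Z^2\equiv b_4(Y)\pmod 2$.
\end{enumerate}
\end{thm}

Part (b) reduces to the case of a coherent sheaf on passing to the cohomology sheaves of $\cK$. In part (c), the signature theorem says that $Z^2=\tr(f^*|H^+)-\tr(f^*|H^-)$, where $H^4(Y,\R)=H^+\oplus H^-$ is an $f$-stable splitting into positive and negative definite subspaces. The congruence follows because the eigenvalues are $\pm1$.

\medskip

In positive characteristic we need a standard lifting statement (cf.~\cite[Prop.~6.9]{FL}). We recall the dimension count, familiar from the case of K3 surfaces \cite[App.~A]{LO}, to make clear that it allows $p=2$.

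\begin{lemma}\label{lem:lift}
Suppose $k=\kbar$ has characteristic $p>0$. Then $(A,H,l)$ lifts to a complete discrete valuation ring of characteristic zero with residue field $k$.
\end{lemma}

\begin{proof}
Consider the moduli stack over $W(k)$ of abelian surfaces with a polarization and one further N\'eron--Severi class. An abelian surface has a smooth deformation space of relative dimension $4$, and each class imposes one equation \cite[\S\S2.2, 2.3]{Oort}, so all components of the stack have dimension at least $3$. The stack is unramified over that of polarized abelian surfaces, whose special fiber has pure dimension $3$ and dense ordinary locus \cite{NO}. A component contained in the special fiber would therefore have an ordinary point lying on no other component. This is impossible, since both classes extend to the Serre--Tate canonical lift. Thus our point lies in the closure of the generic fiber, and lifts to a finite extension of $W(k)$.
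\end{proof}

Finally, we have Yoshioka's identities \cite[Lem.~4.2]{Yos}
\begin{equation}\label{eq:yoshioka}
\phi_m\phi_l=-(3+rs)\cdot1_A,\qquad \phi_l\phi_m=-(3+rs)\cdot 1_{\hat A}.
\end{equation}
They are proved over $\C$, and specialize to characteristic $p$ by Lemma~\ref{lem:lift}.

\section{Involutions of $K_A(v)$}\label{sec:involutions}

\subsection{The group and the torsor}

Let $b=(x,y)\in A\times\hat A$ act on $M_A(v)$ by $b\cdot E:=P_y\otimes t_x^*E$. Pullback by $\iota$ acts as well, and $\iota^*(b\cdot E)=(-b)\cdot\iota^*E$. By \cite[\S3]{Muk81} there are functorial isomorphisms
\begin{equation}\label{eq:exchange}
\Phi(t_x^*E)\cong P_{-x}\otimes\Phi(E),\quad \Phi(P_y\otimes E)\cong t_y^*\Phi(E),\quad \Phi(\iota^*E)\cong\iota^*\Phi(E).
\end{equation}
Taking determinants gives, with $\phi$ as in the introduction,
\begin{equation}\label{eq:equivariance}
\alb(b\cdot E)=\alb(E)+\phi(b),\qquad \alb(\iota^*E)=\iota^*\alb(E).
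\end{equation}

\begin{lemma}\label{lem:group}
The map $\phi$ is an \'etale isogeny, and $G:=\ker\phi$ is a subgroup of $(A\times\hat A)[3]$ of order $81$.
\end{lemma}

\begin{proof}
As in \cite{Yos,FH}, let $\psi(x,y):=(\phi_m(y)-rx,\ \phi_l(x)+sy)$. By \eqref{eq:yoshioka} we have $\psi\phi=\phi\psi=-3$, so $\phi$ is an \'etale isogeny and $3G=0$. The degree of $\phi$ is its determinant on the Tate module. There it is a matrix of $4\times4$ blocks with scalar diagonal blocks, so
\[
\deg\phi=\det\begin{pmatrix}-s&\phi_m\\ \phi_l&r\end{pmatrix}=\det(-rs-\phi_m\phi_l)=3^4.\qedhere
\]
\end{proof}

By \eqref{eq:equivariance}, it follows that $\alb$ is smooth and that $G$ acts on $X$.

\begin{cons}\label{cons:torsor}
Let $T:=\phi^{-1}(a-\iota^*a)$, a $G$-torsor over $k$. For $\tau\in T$ put
\[
\kappa_\tau(E):=\tau\cdot\iota^*E .
\]
By \eqref{eq:equivariance}, $\kappa_\tau$ preserves $X_\kbar$. For $\tau,\tau'\in T$, $g\in G$ and $\sigma\in\Gamma$ we have
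\begin{equation}\label{eq:relations}
\kappa_\tau\kappa_{\tau'}=\tau-\tau'\in G,\qquad g\kappa_\tau g^{-1}=\kappa_{\tau+2g},\qquad \sigma\kappa_\tau\sigma^{-1}=\kappa_{\sigma\tau},
\end{equation}
the last because $\iota^*$ and the action of $A\times\hat A$ are defined over $k$. In particular $\kappa_\tau^2=1$. Let $F_\tau\subset X_\kbar$ be the fixed scheme of $\kappa_\tau$. Then $G$ permutes the $F_\tau$ transitively, and $\sigma F_\tau=F_{\sigma\tau}$. When $\Char k=0$, let $Z_\tau$ be the union of the two-dimensional components of $F_\tau$.
\end{cons}

\subsection{Fixed loci and their intersections}

In this subsection $k=\C$.

\begin{lemma}\label{lem:H2}
The group $G$ and the $\kappa_\tau$ act trivially on $H^2(X,\Z)$. In particular, they are symplectic.
\end{lemma}

\begin{proof}
The connected group $A\times\hat A$ acts trivially on $H^2(M_A(v),\Z)$. The map $\theta_v$ is natural for automorphisms of $A$, and $\iota$ acts trivially on $H^{\rm even}(A,\Z)$, so $\iota^*$ fixes the image of $\theta_v$. Now apply Proposition~\ref{prop:basic}(a).
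\end{proof}

\begin{prop}\label{prop:27}
Every nonzero $g\in G$ has exactly $27$ fixed points on $X$.
\end{prop}

\begin{proof}
Let $g=(x,y)$, and suppose that $g$ fixes $E\in X$. Applying the functor $P_y\otimes t_x^*$ and conjugating by an isomorphism $g\cdot E\cong E$ gives an automorphism of $\Ext^*(E,E)$. On $\Ext^1$ it is the differential of $g$ on $M_A(v)$. It is the identity on $\Ext^0=\C$, and also on $\Ext^2\cong H^2(\cO_A)$, where it acts as $t_x^*$.

Its alternating trace is zero. Indeed, it is induced by an isomorphism $t_x^*\cK\cong\cK$, where $\cK=R\mathcal Hom(E,E)$. If $x\ne0$, then $t_x$ has no fixed points and Theorem~\ref{thm:formulas}(b) applies. If $x=0$, then $\Phi$ turns the functor into $t_y^*$ by \eqref{eq:exchange}, and the same argument applies to $\Phi(E)$ on $\hat A$.

Thus $g$ has trace $2$ on $\Ext^1(E,E)$. Since $\alb$ is smooth and $g$-invariant, $g$ acts trivially on the four-dimensional normal space to $X$. Its trace on the tangent space to $X$ is therefore $-2$. Four cube roots of unity with sum $-2$ must be $\zeta,\zeta,\zeta^2,\zeta^2$, where $\zeta$ is a primitive one. Hence every fixed point is isolated and has $\det(1-dg)=9$.

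The algebra $H^*(X,\cO_X)$ has dimension $3$ and is generated by $H^2(X,\cO_X)$, on which $g$ acts trivially. Theorem~\ref{thm:formulas}(a) now reads $3=\#\Fix(g)/9$.
\end{proof}

We state the next local computation over a base ring, for later use.

\begin{lemma}\label{lem:local}
Let $R$ be $\C$ or a complete discrete valuation ring with algebraically closed residue field and $3\in R^\times$. Let $\kappa,\kappa'$ be involutions of a smooth $R$-scheme of relative dimension $4$ such that $g=\kappa\kappa'$ has order $3$. Suppose both fix a closed point $x$ of the closed fiber, and $g$ fixes no nonzero vector tangent to that fiber at $x$. Then near $x$ the fixed schemes of $\kappa$ and $\kappa'$ are smooth of relative dimension $2$ and meet transversally.
\end{lemma}

\begin{proof}
Let $\zeta\in R$ be a primitive cube root of unity. Since $\kappa g\kappa=g^{-1}$, the involution $\kappa$ exchanges the $\zeta$- and $\zeta^2$-eigenspaces of $g$ on the cotangent space of the fiber, so each has dimension $2$. By averaging over $\langle g\rangle$, lift a basis of the first to functions $u_1,u_2$ with $g^*u_i=\zeta u_i$, and put $w_i:=\kappa^*u_i$. The completed local ring at $x$ is $R[[u_1,u_2,w_1,w_2]]$. Now $\kappa$ exchanges $u_i$ with $w_i$, and $\kappa'=\kappa g$ exchanges $u_i$ with $\zeta^2w_i$. The fixed schemes are $\{u=w\}$ and $\{u=\zeta^2w\}$, and $1-\zeta^2$ is a unit.
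\end{proof}

\begin{thm}\label{thm:parity}
The number $Z_\tau\cdot Z_{\tau'}$ is odd if $\tau\neq\tau'$ and even if $\tau=\tau'$.
\end{thm}

\begin{proof}
Let $\tau\ne\tau'$ and $g:=\kappa_\tau\kappa_{\tau'}\in G$. Then $\kappa_\tau$ acts on the $27$ points of $\Fix(g)$, and those it fixes are the points of $F_\tau\cap F_{\tau'}$. Their number is odd. By Lemma~\ref{lem:local}, at each of them $F_\tau$ and $F_{\tau'}$ are surfaces meeting transversally. Hence $Z_\tau\cdot Z_{\tau'}$ is odd.

In particular $F_\tau\neq X$. Since $\kappa_\tau$ is symplectic, the components of $F_\tau$ are smooth of even dimension, so $F_\tau$ consists of $Z_\tau$ and isolated points. By Theorem~\ref{thm:formulas}(c), $Z_\tau^2\equiv 108\equiv0\pmod2$.
\end{proof}

\section{The Galois action on the middle cohomology}\label{sec:cohomology}

We return to Setting~\ref{setting} and abbreviate $H^{2i}:=H^{2i}_\et(X_\kbar,\Ql(i))$.

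\subsection{Characteristic zero}

Let $z_\tau\in H^4$ be the class of $Z_\tau$. Let $z\colon\Ql[T]_0\to H^4$ be the restriction of the linear map $[\tau]\mapsto z_\tau$, and let $W$ be its image.

\begin{thm}\label{thm:charzero}
Suppose $\Char k=0$. The map $z$ is injective and $\Gamma$-equivariant, $W^G=0$, and there is an orthogonal decomposition
\begin{equation}\label{eq:decomposition}
H^4=\Sym^2H^2\oplus W .
\end{equation}
In particular, Theorem~\ref{thm:main}{\rm (a)} holds.
\end{thm}

\begin{proof}
Equivariance follows from $\sigma Z_\tau=Z_{\sigma\tau}$. The other assertions about $z$ and $W$ are geometric, so by the Lefschetz principle we may assume $k=\C$.

Fix $\tau_0\in T$. By Theorem~\ref{thm:parity}, the Gram matrix of the $80$ classes $z_\tau-z_{\tau_0}$, $\tau\neq\tau_0$, is congruent modulo $2$ to $I+J$, where $J$ is the matrix of ones. Since
\[
(I+J)^2=I+82J\equiv I\pmod 2,
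\]
the Gram determinant is odd. Hence $z$ is injective.

The group $G$ permutes the $z_\tau$ transitively, so averaging over $G$ kills $W$. It fixes $\Sym^2H^2$ by Lemma~\ref{lem:H2}. These two subspaces are therefore orthogonal and meet in zero. Their dimensions add up to $80+28=b_4(X)$.
\end{proof}

\subsection{Positive characteristic by specialization}

The following lemma is needed only for characteristic $2$. The multiple is found to be $3$ in \cite[Prop.~5.1]{HT}, but its value does not matter here.

\begin{lemma}\label{lem:sum}
If $\Char k=0$, then $\sum_\tau z_\tau$ is a rational multiple of $c_2(X)$.
\end{lemma}

\begin{proof}
We may assume $k=\C$. Fujiki's theorem \cite[Cor.~23.17]{GHJ} states that if $\gamma\in H^4(X,\Q)$ has type $(2,2)$ on all small deformations of $X$, then the quadratic form $h\mapsto\gamma\cdot h^2$ on $H^2(X,\Q)$ is a multiple of the Beauville--Bogomolov form. This applies to $c_2(X)$, with nonzero multiple, as $c_2(X)\cdot h^2>0$ for $h$ K\"ahler. It also applies to $z_\tau$: by Lemma~\ref{lem:H2} and the local Torelli theorem, $\kappa_\tau$ acts fiberwise on the Kuranishi family, so $Z_\tau$ deforms with $X$. Hence $\sum z_\tau-\mu c_2(X)$ is orthogonal to $\Sym^2H^2$ for some $\mu\in\Q$. This class then lies in $W^G=0$.
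\end{proof}

\begin{prop}\label{prop:charp}
Theorem~\ref{thm:main}{\rm (a)} holds when $\Char k=p>0$.
\end{prop}

\begin{proof}
Lift $(A_\kbar,H,l)$ to a ring $R$ as in Lemma~\ref{lem:lift}. The relative moduli space is projective over $R$ \cite[Thm.~0.2]{Lan}. Its strictly semistable locus is closed and misses the special fiber, so is empty. It is smooth over $R$, because the trace identifies the obstruction to deforming $E$ with the obstruction to deforming $\det E$ \cite[\S4.5]{HL}, which vanishes since $l$ lifts. Lift $a$ to an $R$-point, and let $\cX$ be the Albanese fiber over it. By \eqref{eq:equivariance} and Lemma~\ref{lem:group}, $\cX$ is smooth and projective over $R$, and $G$ and $T$ extend to finite \'etale, hence constant, $R$-schemes. Thus $G$ and the $\kappa_\tau$ act on $\cX$, and Theorem~\ref{thm:charzero} applies to the generic fiber.

Let $\cF_\tau\subset\cX$ be the fixed scheme of $\kappa_\tau$. Specializing the two-dimensional part of its generic fiber gives a cycle $Z_\tau$ supported on $F_\tau$. Define $z_\tau$, $z$ and $W$ using these cycles. The isomorphism of cohomology rings given by smooth and proper base change respects cycle classes and Chern classes. So $z$ is injective and \eqref{eq:decomposition} holds. In particular $W=(\Sym^2H^2)^\perp$ is $\Gamma$-stable, and it remains to show that $z$ is equivariant.

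Recall that the fixed scheme of an automorphism of $\cX$ of order prime to $p$ is smooth over $R$ \cite[Prop.~3.4]{Edi}. If $p\neq2$, it follows that $Z_\tau$ is the two-dimensional part of $F_\tau$. Then $\sigma Z_\tau=Z_{\sigma\tau}$, and we are done.

Suppose $p=2$. Fix $\sigma\in\Gamma$ and put $Z'_\tau:=\sigma Z_{\sigma^{-1}\tau}$, another cycle supported on $F_\tau$, with class $z'_\tau$. We claim that
\begin{equation}\label{eq:same}
z'_\tau\cdot z_{\tau'}=z_\tau\cdot z_{\tau'}\qquad\text{for all }\tau,\tau'\in T.
\end{equation}
First let $\tau\neq\tau'$. The fixed scheme of $\tau-\tau'\in G$ is smooth over $R$ with finite generic fiber, hence \'etale. So Lemma~\ref{lem:local} applies at each point of $F_\tau\cap F_{\tau'}$. Near these points $\cF_\tau$ is smooth of relative dimension $2$, so $Z_\tau$ coincides with $F_\tau$. This holds for every pair of distinct indices, so applying $\sigma$ shows that $Z'_\tau$ also coincides with $F_\tau$ there. Both sides of \eqref{eq:same} thus equal $\#(F_\tau\cap F_{\tau'})$.

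Next, $c:=\sum_{\tau'} z_{\tau'}$ is a multiple of $c_2(X)$ by Lemma~\ref{lem:sum}, so $\sigma c=c$. By transitivity of $G$, the number $z_\tau\cdot c$ does not depend on $\tau$. Hence $z'_\tau\cdot c=z_{\sigma^{-1}\tau}\cdot c=z_\tau\cdot c$. Subtracting the terms with $\tau'\neq\tau$ gives \eqref{eq:same} for $\tau'=\tau$.

By \eqref{eq:same}, the map $\sigma z\sigma^{-1}-z$ takes values in $W\cap W^\perp=0$.
\end{proof}

\subsection{Dependence on the Albanese fiber}

It remains to compare the torsor with the group.

\begin{cor}\label{cor:group}
An isomorphism \eqref{eq:FH} exists if and only if every $\sigma\in\Gamma$ fixes a point of $T$. This is the case if $T(k)\neq\emptyset$, and in particular if $\iota^*a=a$.
\end{cor}

\begin{proof}
If $\sigma$ fixes $\tau$, then $g\mapsto\tau+g$ is a bijection $G\to T$ commuting with $\sigma$. If every $\sigma$ has a fixed point, $\Ql[T]_0$ and $\Ql[G]_0$ thus have the same character. They have finite image, so they are isomorphic, and Theorem~\ref{thm:main}(a) gives \eqref{eq:FH}. Conversely, comparing traces in \eqref{eq:FH} and Theorem~\ref{thm:main}(a) gives $\#T^\sigma=\#G^\sigma\geq1$. Finally, if $\iota^*a=a$ then $T=G$.
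\end{proof}

This completes the proof of Theorem~\ref{thm:main}. The condition on $T$ cannot be dropped.

\begin{example}\label{ex:fail}
Let $k$ be a finite field over which all points of $(A\times\hat A)[3]$ are rational, and let $v=(1,0,-3)$. Then $Q=A\times\hat A$ and $\phi(x,y)=(3x,y)$. The finite group $A(k)$ has nonzero $3$-torsion, so there is a point $\alpha\in A(k)\setminus3A(k)$. Take $a=(\alpha,0)$, that is, the pair of line bundles $(P_\alpha,\cO_A)$. Then
\[
T=\{(x,0)\mid 3x=2\alpha\}
\]
has no rational point. Frobenius has trace $-1$ on $\Ql[T]_0$ and trace $80$ on $V$, so \eqref{eq:FH} fails for this fiber.
\end{example}

\begin{rmk}
For any data as in Setting~\ref{setting}, some fiber over a $k$-point does satisfy \eqref{eq:FH}. Put $d:=a-\iota^*a$ and $a':=a+d$. Then $a'-\iota^*a'=3d=\phi(-\psi(d))$, so the torsor attached to $a'$ has a rational point.
\end{rmk}

\end{document}
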